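\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SET}{\mathbf{Set}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Pro}{\mathrm{Pro}\,}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rw}{\rightsquigarrow}
\newcommand{\rhdi}{\mathrel{\rhd^{\infty}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Profiniteness, Monadicity and Compatible Preorders\\ in Universal Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
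De Berardinis and Ghilardi proved that profinite modal algebras are monadic over $\SET$. We determine all the varieties and pseudovarieties with this property: their profinite algebras are monadic exactly when all closed compatible preorders on them are symmetric, and exactly when a transfinite form of the Hagemann--Mitschke condition holds. For finitely based varieties the property is $\Pi^1_1$-complete, so no arithmetical criterion can replace ours.
\end{abstract}

\section{Introduction}\label{sec:intro}

Profinite algebras are topological objects, yet some categories of profinite algebras are algebraic in the sense of being monadic over $\SET$. This is so for profinite Boolean algebras and for profinite groups, and it fails for profinite sets. De Berardinis and Ghilardi~\cite{DG} proved it for the profinite members of every variety of modal algebras, through a duality with locally finite Kripke frames. For Heyting algebras the first version of their paper obtains monadicity through a functor other than the forgetful one. Later work has developed the proof theory of the modal monad and the exactness properties of the dual category~\cite{DG2,DB,AD}. In this paper we ask what the full range of the monadicity theorem is: \emph{for which varieties are the profinite algebras monadic over $\SET$?}

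A first reduction goes back to Kennison and Gildenhuys~\cite{KG}: monadicity amounts to the profiniteness of all quotients by closed congruences. By a result of Gehrke~\cite{Geh}, such a quotient is profinite iff it is totally disconnected; this result also enters a second proof of the modal theorem, in the journal version of~\cite{DG}. Almeida and Kl\'ima~\cite{AK} give non-profinite quotients for semigroups and unary algebras. To our knowledge, no description of the varieties where all these quotients are profinite has been given.

There are two natural candidates. A compactness argument shows that a Mal'cev term is sufficient, and so is congruence $n$-permutability for some $n$. On the other hand, it is necessary that no finite algebra of the variety has a non-trivial compatible order. For locally finite varieties the two conditions agree. In general, however, neither of them is the answer.

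Our main result (Theorem~\ref{thm:main}) settles the question for every pseudovariety, in every finitary signature. \emph{The profinite algebras are monadic over $\SET$, through the forgetful functor or through any other, iff every closed compatible preorder on a profinite algebra is symmetric.} The condition can be tested on binary operations alone. Write $p(x,y,y)\rhd p(x,x,y)$ for every ternary profinite term $p$. By the theorem of Hagemann and Mitschke~\cite{HM}, $n$-permutability corresponds to a finite $\rhd$-chain from $x$ to $y$. We show that monadicity holds iff $(x,y)$ lies in the smallest \emph{closed} preorder containing $\rhd$. Thus Theorem~\ref{thm:main} is a profinite counterpart of Hagemann's theorem that a variety is $n$-permutable for some $n$ iff its compatible preorders are symmetric (see~\cite{VW}). The main difficulty is that the closed preorder is reached only by a transfinite iteration, along which the usual shortening of chains does not propagate. We overcome it by extracting, from any non-profinite quotient, a continuous real function on binary operations that is monotone along $\rhd$.

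One may wonder whether the topological closure is really needed for ordinary, finitely based varieties. It is: \emph{the set of finite equational bases whose profinite models are monadic is $\Pi^1_1$-complete} (Theorem~\ref{thm:complete}). Here we borrow an idea from topological dynamics, where properties defined by closed transitive closures are shown to be $\Pi^1_1$-complete~\cite{Wes,DGR}, in particular by reduction from the countability of compact sets.

Section~\ref{sec:review} collects the background. Section~\ref{sec:pre} shows how a non-symmetric preorder obstructs monadicity, and Section~\ref{sec:drift} contains the converse construction. Section~\ref{sec:main} assembles the main theorem, and Section~\ref{sec:fb} treats finitely based varieties. We assume familiarity with monads, compact spaces and elementary universal algebra; the last section also uses basic computability theory.

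\section{Review of Pseudovarieties and Profinite Algebras}\label{sec:review}

The material of this section is known; we refer to~\cite[Chapter VI]{Joh} and~\cite{AC}. Signatures are sets of finitary operation symbols, of any cardinality.

\begin{definition}
A \emph{pseudovariety} $\PP$ is a class of finite algebras closed under finite products, subalgebras and homomorphic images. A \emph{pro-$\PP$ algebra} is a topological algebra isomorphic to a closed subalgebra of a product of (discrete) members of $\PP$. These algebras and their continuous homomorphisms form the category $\Pro\PP$.
\end{definition}

The category $\Pro\PP$ is the Pro-completion of $\PP$, and its limits are computed as in $\SET$. The finite members of a variety $V$ form a pseudovariety $V_f$; when $V$ is a variety of modal algebras, $\Pro V_f$ is the category studied in~\cite{DG}.

A binary relation on $A$ is \emph{compatible} if it is a subalgebra of $A\times A$. The open congruences $\alpha$ of a pro-$\PP$ algebra $A$ satisfy $A/\alpha\in\PP$ and form a base of its uniformity. So a continuous real function on $A$ varies arbitrarily little on the classes of a small enough open congruence.

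The forgetful functor $U:\Pro\PP\to\SET$ has a left adjoint $F$. Namely, $F(X)$ is the closed subalgebra generated by $X$ in the product of the algebras $A\in\PP$, indexed by all maps $X\to A$. An element of $F(x_1,\dots,x_n)$ is called an \emph{implicit operation}. It acts as a continuous $n$-ary operation on every pro-$\PP$ algebra; this action commutes with morphisms, hence preserves closed compatible relations. Terms are dense in $F(x_1,\dots,x_n)$, and the relations ``$u$ and $v$ agree on $A$'', for $A\in\PP$, form a base of its uniformity. In particular, a sequence of implicit operations converges iff it is eventually constant on each member of $\PP$.

If $\theta$ is a closed congruence on a pro-$\PP$ algebra $A$, then $A/\theta$ is a compact Hausdorff algebra. We put
\[
\bar\theta:=\bigcap\{\theta\vee\alpha\mid \alpha\text{ is an open congruence of }A\}.
\]
The next lemma is Gehrke's~\cite[Theorem 4.3]{Geh}, and the proposition after it is essentially contained in~\cite{KG}. Short proofs of both are in the Appendix.

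\begin{lemma}\label{lem:gehrke}
The quotient $A/\theta$ is pro-$\PP$ iff it is totally disconnected, iff $\theta=\bar\theta$.
\end{lemma}

\begin{proposition}\label{prop:beck}
For a pseudovariety $\PP$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $U:\Pro\PP\to\SET$ is monadic;
\item[\rm(ii)] some functor $\Pro\PP\to\SET$ is monadic;
\item[\rm(iii)] $\Pro\PP$ is Barr exact;
\item[\rm(iv)] the quotient of a pro-$\PP$ algebra by a closed congruence is always pro-$\PP$.
\end{itemize}
\end{proposition}

\section{Closed Compatible Preorders}\label{sec:pre}

Fix a pseudovariety $\PP$. We first show that a closed order can be used to produce a connected piece in a quotient.

\begin{proposition}\label{prop:arc}
Suppose that a pro-$\PP$ algebra $A$ has a closed compatible preorder $\le$ which is not symmetric. Then there are a pro-$\PP$ algebra $M$ and a closed congruence $\theta$ on $M$ such that $M/\theta$ contains a homeomorphic copy of $[0,1]$.
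\end{proposition}

\begin{proof}
Let $D=\mathbb Q\cap(0,1)$, and let $M$ be the closed subalgebra of $A^D$ formed by the monotone maps. For $f,g\in M$ put
\[
f\mathrel\theta g\quad\Longleftrightarrow\quad f(s)\le g(t)\text{ and }g(s)\le f(t)\text{ for all }s<t\text{ in }D.
\]
This relation is closed, compatible, reflexive and symmetric. It is transitive because $D$ is densely ordered.

Choose $a\le b$ with $b\not\le a$, and let $\Gamma\subseteq M$ be the compact set of monotone maps with values in $\{a,b\}$. Each $f\in\Gamma$ takes the value $a$ on an initial segment of $D$; let $c(f)\in[0,1]$ be the supremum of this segment ($0$ if it is empty). The map $c:\Gamma\to[0,1]$ is continuous and surjective. Moreover, $c(f)<c(g)$ iff there are $s<t$ with $f(s)=b$ and $g(t)=a$. Hence, on $\Gamma$, we have $f\mathrel\theta g$ iff $c(f)=c(g)$. By compactness, the image of $\Gamma$ in $M/\theta$ is homeomorphic to $[0,1]$.
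\end{proof}

There is a generic closed compatible preorder, which lives on the free algebra with two generators.

\begin{definition}
For $u,v\in F(x,y)$ we write $u\rhd v$ if there is $p\in F(x,y,z)$ such that
\[
u(x,y)=p(x,y,y),\qquad v(x,y)=p(x,x,y).
\]
We let $\rhdi$ be the smallest closed preorder on $F(x,y)$ containing $\rhd$.
\end{definition}

The relation $\rhd$ is the image of a morphism $F(x,y,z)\to F(x,y)^2$, so it is closed and compatible. It is reflexive (take $p=u(x,z)$), and $y\rhd x$ (take $p=y$). The relation $\rhdi$ is obtained from it by alternating transitive and topological closure transfinitely.

\begin{lemma}\label{lem:generic}
The preorder $\rhdi$ is compatible.
\end{lemma}

\begin{proof}
Let $f:F(x,y)\to F(x,y)$ be obtained from a basic operation by fixing all arguments but one. Then $f$ is continuous and preserves $\rhd$, which is reflexive and compatible. So $\{(u,v)\mid f(u)\rhdi f(v)\}$ is a closed preorder containing $\rhd$, and therefore $f$ preserves $\rhdi$. Changing one argument at a time, we conclude by transitivity.
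\end{proof}

The following functions witness that $x\rhdi y$ fails. In the language of dynamics they are Lyapunov functions for $\rhd$, see~\cite{AA}.

\begin{definition}
A \emph{drift} for $\PP$ is a continuous map $h:F(x,y)\to[0,1]$ such that $h(x)=0$, $h(y)=1$, and $h(u)\ge h(v)$ whenever $u\rhd v$.
\end{definition}

\begin{remark}\label{rem:terms}
Since terms are dense, a drift is the same thing as a map $h$ from ordinary binary terms to $[0,1]$ with these properties: $h(x)=0$ and $h(y)=1$; $h(p(x,y,y))\ge h(p(x,x,y))$ for every ternary term $p$; for every $\varepsilon>0$ there is $A\in\PP$ such that $|h(u)-h(v)|\le\varepsilon$ whenever $A$ satisfies the identity $u=v$.
\end{remark}

\section{From Closed Congruences to Drifts}\label{sec:drift}

We now turn a non-profinite quotient into a drift. The value $h(u)$ will measure how far one can travel in the quotient by very small steps, when each step must be left unchanged by $u$. To compare the journeys allowed by two operations, we first normalize the operations by the familiar device of taking idempotent powers.

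\begin{lemma}\label{lem:normal}
There is a map $u\mapsto u^\circ$ from $F(x,y)$ to itself such that:
\begin{itemize}
\item[\rm(a)] $x^\circ=x$ and $y^\circ=y$;
\item[\rm(b)] $u^\circ(x,u^\circ(x,y))=u^\circ(x,y)$ and $u^\circ(u^\circ(x,x),x)=u^\circ(x,x)$;
\item[\rm(c)] if $u$ and $v$ agree on $A\in\PP$, then so do $u^\circ$ and $v^\circ$;
\item[\rm(d)] if $u\rhd v$, then $u^\circ\rhd v^\circ$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f(x)=u(x,x)$. On each finite algebra the iterates $f^{n!}$ and $f^{n!-1}$ are eventually constant, so they converge to unary implicit operations $e$ and $\bar f$. These satisfy $e\circ e=e$ and $\bar f\circ f=e$. Put
\[
u_1(x,y)=\bar f\big(u(e(x),e(y))\big),\qquad u_{k+1}(x,y)=u_1(x,u_k(x,y)).
\]
Thus $u_k(x,-)$ is the $k$-th iterate of $u_1(x,-)$. It follows that $u^\circ:=\lim_n u_{n!}$ exists and satisfies the first identity in (b). The operation $u_1$ is unchanged if $e$ is applied to either argument, and $u_1(x,x)=e(x)$. By induction,
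\begin{equation}\label{eq:uk}
u_k(x,x)=e(x),\qquad u_k(e(x),y)=u_k(x,y).
\end{equation}
Passing to the limit gives the second identity in (b). Claims (a) and (c) are immediate from the construction.

For (d), let $p$ witness $u\rhd v$. Then $u(x,x)=p(x,x,x)=v(x,x)$, so $e$ and $\bar f$ are the same for $u$ and for $v$. Put
\[
p_1(x,y,z)=\bar f\big(p(e(x),e(y),e(z))\big),\qquad
p_{k+1}(x,y,z)=p_1\big(x,u_k(x,y),p_k(x,y,z)\big).
\]
Clearly $p_1$ witnesses $u_1\rhd v_1$. If $p_k$ witnesses $u_k\rhd v_k$, then, using \eqref{eq:uk},
\begin{align*}
p_{k+1}(x,y,y)&=p_1(x,u_k(x,y),u_k(x,y))=u_{k+1}(x,y),\\
p_{k+1}(x,x,y)&=p_1(x,e(x),v_k(x,y))=p_1(x,x,v_k(x,y))=v_{k+1}(x,y).
\end{align*}
Hence $u_k\rhd v_k$ for all $k$, and $u^\circ\rhd v^\circ$ because $\rhd$ is closed.
\end{proof}

Let $A$ be a pro-$\PP$ algebra, and let $T$ be a closed, compatible, reflexive and symmetric relation on $A$.

\begin{definition}
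For $u\in F(x,y)$, a \emph{$u$-path in $T$} is a sequence $c_0,\dots,c_m$ of elements of $A$, with $m\ge0$, such that
\[
c_{i-1}\mathrel T c_i\quad\text{and}\quad u^\circ(c_{i-1},c_i)=c_i\qquad(0\le i\le m),
\]
with the convention $c_{-1}=c_0$.
\end{definition}

The $x$-paths are the constant sequences, whereas every finite sequence of $T$-steps is a $y$-path. The point of the next lemma is that its estimates do not depend on the length $m$.

\begin{lemma}\label{lem:shadow}
Let $u,v\in F(x,y)$, and let $c_0,\dots,c_m$ be a $v$-path in $T$. There is a $u$-path $d_0,\dots,d_m$ in $T$ such that:
\begin{itemize}
\item[\rm(a)] if $\beta$ is an open congruence and $u,v$ agree on $A/\beta$, then $d_i\mathrel\beta c_i$ for all $i$;
\item[\rm(b)] if $u\rhd v$, then $d_0=c_0$ and $d_i\mathrel T c_i$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $d_{-1}=d_0=u^\circ(c_0,c_0)$, and $d_i=u^\circ(d_{i-1},c_i)$ for $1\le i\le m$. By the second identity of Lemma~\ref{lem:normal}(b), the last equation also holds for $i=0$. The first identity then gives $u^\circ(d_{i-1},d_i)=d_i$ for $0\le i\le m$. We have $d_{-1}\mathrel T d_0$, and $d_{i-1}\mathrel T d_i$ implies
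\[
d_i=u^\circ(d_{i-1},c_i)\mathrel T u^\circ(d_i,c_{i+1})=d_{i+1}.
\]
So $d_0,\dots,d_m$ is a $u$-path in $T$.

(a) The operations $u^\circ$ and $v^\circ$ agree on $A/\beta$. Hence $d_0\mathrel\beta v^\circ(c_0,c_0)=c_0$, and $d_i\mathrel\beta c_i$ implies $d_{i+1}=u^\circ(d_i,c_{i+1})\mathrel\beta v^\circ(c_i,c_{i+1})=c_{i+1}$.

(b) Let $q$ witness $u^\circ\rhd v^\circ$. Then $d_0=q(c_0,c_0,c_0)=v^\circ(c_0,c_0)=c_0$. Suppose $d_i\mathrel T c_i$. Since also $c_{i+1}\mathrel T c_i$ and $c_{i+1}\mathrel T c_{i+1}$, we get
\[
d_{i+1}=q(d_i,c_{i+1},c_{i+1})\mathrel T q(c_i,c_i,c_{i+1})=v^\circ(c_i,c_{i+1})=c_{i+1}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:drift}
If some pro-$\PP$ algebra $A$ has a closed congruence $\theta\neq\bar\theta$, then $\PP$ has a drift.
\end{theorem}

\begin{proof}
Take $(a,b)\in\bar\theta\setminus\theta$. Urysohn's lemma, applied to $A/\theta$, gives a continuous $g:A\to[0,1]$ which is constant on $\theta$-classes, with $g(a)=0$ and $g(b)=1$. For an open congruence $\alpha$, let
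\[
o(\alpha)=\sup\{|g(c)-g(d)|: c\mathrel\alpha d\},\qquad T_\alpha=\alpha\circ\theta\circ\alpha .
\]
Then $o(\alpha)$ tends to $0$ as $\alpha$ decreases. The relation $T_\alpha$ is closed, compatible, reflexive and symmetric, and its transitive closure is $\theta\vee\alpha$. Moreover, $c\mathrel{T_\alpha}d$ implies $|g(c)-g(d)|\le2o(\alpha)$. Define
\[
h_\alpha(u)=\sup\{g(c_m)-g(c_0)\mid c_0,\dots,c_m\text{ is a $u$-path in }T_\alpha\}.
\]
There are $u$-paths of length $m=0$, by Lemma~\ref{lem:shadow} applied to a one-point $y$-path, so $h_\alpha(u)\in[0,1]$. The value $h_\alpha(u)$ decreases with $\alpha$, so the limit $h(u):=\lim_\alpha h_\alpha(u)$ exists. We check that $h$ is a drift.

Since $x$-paths are constant, $h(x)=0$. For every $\alpha$ we have $(a,b)\in\theta\vee\alpha$, so there is a $y$-path in $T_\alpha$ from $a$ to $b$; hence $h(y)=1$.

Let $\beta$ be an open congruence, and suppose that $u,v$ agree on $A/\beta$. By Lemma~\ref{lem:shadow}(a) and symmetry, $|h_\alpha(u)-h_\alpha(v)|\le2o(\beta)$ for \emph{every} $\alpha$. Therefore $|h(u)-h(v)|\le2o(\beta)$, and $h$ is continuous.

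Finally, let $u\rhd v$. Lemma~\ref{lem:shadow}(b) gives $h_\alpha(v)\le h_\alpha(u)+2o(\alpha)$, and in the limit $h(v)\le h(u)$.
\end{proof}

\section{Monadicity of Profinite Algebras}\label{sec:main}

The pieces obtained so far close a cycle of implications.

\begin{theorem}\label{thm:main}
For a pseudovariety $\PP$ in any finitary signature, the following are equivalent:
\begin{itemize}
\item[\rm(i)] the forgetful functor $\Pro\PP\to\SET$ is monadic;
\item[\rm(ii)] some functor $\Pro\PP\to\SET$ is monadic;
\item[\rm(iii)] $\Pro\PP$ is Barr exact;
\item[\rm(iv)] every quotient of a pro-$\PP$ algebra by a closed congruence is pro-$\PP$;
\item[\rm(v)] no such quotient contains a homeomorphic copy of $[0,1]$;
\item[\rm(vi)] every closed compatible preorder on a pro-$\PP$ algebra is symmetric;
\item[\rm(vii)] $x\rhdi y$ in $F(x,y)$;
\item[\rm(viii)] $\PP$ has no drift.
\end{itemize}
\end{theorem}

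\begin{proof}
Conditions (i)--(iv) are equivalent by Proposition~\ref{prop:beck}. Pro-$\PP$ algebras are totally disconnected, so (iv) implies (v). Proposition~\ref{prop:arc} shows that (v) implies (vi). Under (vi), the preorder $\rhdi$ is symmetric by Lemma~\ref{lem:generic}, and $y\rhd x$ gives (vii). If $h$ is a drift, then $\{(u,v)\mid h(u)\ge h(v)\}$ is a closed preorder containing $\rhd$ but not $(x,y)$; so (vii) implies (viii). Finally, (viii) implies (iv) by Theorem~\ref{thm:drift} and Lemma~\ref{lem:gehrke}.
\end{proof}

Recall that \emph{Hagemann--Mitschke terms} of order $n\geq 2$ are ternary terms $p_1,\dots,p_{n-1}$ satisfying
\[
x=p_1(x,y,y),\qquad p_i(x,x,y)=p_{i+1}(x,y,y)\quad(1\le i<n-1),\qquad p_{n-1}(x,x,y)=y .
\]
A variety has such terms iff it is congruence $n$-permutable~\cite{HM}. For $n=2$ they reduce to a Mal'cev term.

\begin{corollary}\label{cor:HM}
Consider the conditions:
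\begin{itemize}
\item[\rm(A)] for some $n$, every member of $\PP$ has Hagemann--Mitschke terms of order $n$;
\item[\rm(B)] every compatible preorder on a member of $\PP$ is symmetric.
\end{itemize}
Then {\rm(A)} implies that $\Pro\PP$ is monadic over $\SET$, and monadicity implies {\rm(B)}. If $V$ is a locally finite variety, then $\Pro V_f$ is monadic iff $V$ is $n$-permutable for some $n$.
\end{corollary}

\begin{proof}
Assume (A). For $A\in\PP$, the tuples in $F(x,y,z)^{n-1}$ satisfying the above identities on $A$ form a non-empty closed set. These sets have the finite intersection property, since $\PP$ is closed under finite products. A point in their intersection gives a finite $\rhd$-chain from $x$ to $y$, hence (vii). Condition (B) is a special case of (vi). If $V$ is locally finite, then $F(x,y)$ and $F(x,y,z)$ are the finite free $V$-algebras, so $\rhdi$ is the transitive closure of $\rhd$, and (vii) says that $V$ has Hagemann--Mitschke terms.
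\end{proof}

\begin{example}
The Mal'cev case is the easy part of the theorem, and it already contains the result of~\cite{DG} over $\SET$. The term $x\oplus y\oplus z$ (symmetric difference) works for Boolean algebras with arbitrary further operations. The term $((x\to y)\to z)\wedge((z\to y)\to x)$ shows that the forgetful functor itself is monadic on the profinite members of any variety of Heyting algebras. In contrast, positive modal algebras (bounded distributive lattices with $\Box$ and $\Diamond$) have a compatible order, so their profinite members are not monadic through any functor.
\end{example}

\begin{example}
A pseudovariety of monoids has a monadic Pro-completion iff it consists of groups. Indeed, a finite group $G$ has the Mal'cev term $xy^{|G|-1}z$, while a finite monoid which is not a group maps onto the ordered monoid $(\{0,1\},\cdot)$, by sending exactly the units to $1$.
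\end{example}

\begin{remark}\label{rem:rel}
In~\cite{DG}, profinite modal algebras are also shown to be monadic over profinite Boolean algebras. This relative statement needs no hypothesis: if $\mathsf Q$ is a pseudovariety in a smaller signature which contains the reducts of the members of $\PP$, then the reduct functor $\Pro\PP\to\Pro\mathsf Q$ is monadic. Its left adjoint is constructed like $F$, from the morphisms into reducts of members of $\PP$. In the argument by Beck's theorem given in the Appendix, the coequalizer is now a pro-$\mathsf Q$ algebra, hence totally disconnected, and Lemma~\ref{lem:gehrke} takes the place of (iv).
\end{remark}

\section{Finitely Based Varieties}\label{sec:fb}

In this section we show that condition (vii) keeps its full complexity for varieties defined by finitely many identities in a finite signature. The first step is to realize an arbitrary finite rewriting system inside the relation $\rhd$.

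\begin{definition}
A \emph{rewriting system} $\cR$ consists of a finite signature $\Delta$, two closed $\Delta$-terms $a,b$, and a finite set of \emph{rules}, which are pairs $(l,r)$ of $\Delta$-terms. Let $\Tm$ be the algebra of closed $\Delta$-terms. For $s,t\in\Tm$ we write $s\rw t$ if $(s,t)$ is a substitution instance of a rule (so rules are applied only at the root). A \emph{potential} for $\cR$ is a map $k:\Tm\to[0,1]$ such that:
\begin{itemize}
\item $k(a)=0$, $k(b)=1$, and $k(s)\ge k(t)$ whenever $s\rw t$;
\item for every $\varepsilon>0$, there is a congruence of finite index on $\Tm$ on whose classes $k$ varies by at most $\varepsilon$.
\end{itemize}
\end{definition}

We associate with $\cR$ a finitely based variety $V(\cR)$. Its signature consists of $\Delta$, a ternary symbol $W$, and a symbol $P_\rho$ for each rule $\rho=(l(\bar s),r(\bar s))$, where $\bar s$ lists the variables of $\rho$. Its identities are
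\begin{equation}\label{eq:VR}
\begin{aligned}
W(a,x,y)&=x, &\qquad P_\rho(\bar s,x,y,y)&=W(l(\bar s),x,y),\\
W(b,x,y)&=y, & P_\rho(\bar s,x,x,y)&=W(r(\bar s),x,y).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:real}
$\Pro V(\cR)_f$ is monadic over $\SET$ iff $\cR$ has no potential.
\end{proposition}

\begin{proof}
If monadicity fails, there is a drift $h$ by Theorem~\ref{thm:main}. Put $k(t)=h(W(t,x,y))$. By \eqref{eq:VR}, $s\rw t$ implies $W(s,x,y)\rhd W(t,x,y)$. If $s$ and $t$ have the same value in a finite algebra, then $W(s,x,y)$ and $W(t,x,y)$ agree on it. So $k$ is a potential.

Conversely, let $k$ be a potential. We construct a quotient of a profinite algebra that contains $[0,1]$. Replacing $k$ by $\min(1,\max(0,3k-1))$, we can choose congruences ${\sim_1}\supseteq{\sim_2}\supseteq\cdots$ of finite index on $\Tm$ such that $k$ varies by at most $1/n$ on $\sim_n$-classes and is constant on the $\sim_1$-classes of $a$ and of $b$. Let $S_n=\Tm/{\sim_n}$ and $S=\varprojlim S_n$. The map $k$ extends continuously to $S$, and by density
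\begin{equation}\label{eq:mono}
k(l(\bar s))\ge k(r(\bar s))\quad\text{for every rule $(l,r)$ and every tuple $\bar s$ in }S.
\end{equation}

\emph{Step 1: making $S$ a profinite $V(\cR)$-algebra.} Choose Mal'cev operations $m_n$ on the sets $S_n$ which commute with the surjections $S_{n+1}\to S_n$. This is possible by induction: the Mal'cev identities prescribe $m_{n+1}(x,y,z)$ when $x=y$ or $y=z$, and on the other triples we take any lifting of the value of $m_n$. Call $s\in S_n$ \emph{low} if its image in $S_1$ is the class of $a$. Let $W(s,x,y)$ be $x$ if $s$ is low and $y$ otherwise. Let $P_\rho(\bar s,x,y,z)$ be
\[
x,\qquad m_n(x,y,z),\qquad y,\qquad z,
\]
according as the low elements among $l(\bar s),r(\bar s)$ are, respectively, both, only $l(\bar s)$, only $r(\bar s)$, or neither. Then $S_n$ satisfies \eqref{eq:VR} and the maps $S_{n+1}\to S_n$ are homomorphisms. So $S$ inherits all the operations.

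\emph{Step 2: an algebra on $B=S\times[0,1]$.} Write $\lambda'=1-\lambda$ and consider the lattice expressions
\begin{align*}
u_\lambda(x,y)&=(x\wedge y)\vee(\lambda\wedge y)\vee(\lambda'\wedge x),\\
p_{\lambda\kappa}(x,y,z)&=(x\wedge z)\vee(\lambda\wedge y\wedge z)\vee(\kappa\wedge z)\vee(\lambda'\wedge x)\vee(\kappa'\wedge x\wedge y).
\end{align*}
They are monotone in $x,y,z$. In the chain $[0,1]$, absorption gives
\begin{equation}\label{eq:lat}
p_{\lambda\kappa}(x,y,y)=u_\lambda(x,y),\qquad p_{\lambda\kappa}(x,x,z)=u_\kappa(x,z)\qquad\text{whenever }\lambda\ge\kappa.
\end{equation}
On first components, the operations of $B$ are those of $S$. To describe the second component of a result, we use the first components of the parameter arguments $s,\bar s$ and the second components $x,y,z$ of the other arguments. The second component is $0$ for the operations of $\Delta$; it is $u_{k(s)}(x,y)$ for $W$; and it is $p_{\lambda\kappa}(x,y,z)$ for $P_\rho$, where $\lambda=k(l(\bar s))$ and $\kappa=k(r(\bar s))$. All these operations are continuous.

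\emph{Step 3: finite approximations of $B$.} Let $I_n$ be the set of intervals $[i/n,j/n]\subseteq[0,1]$ with $i,j$ integers and $0\le j-i\le2$. It is a lattice under minimum and maximum of corresponding endpoints, with bounds $\{0\}$ and $\{1\}$, and it is closed under $X'=1-X$. Membership is preserved: if $x\in X$ and $y\in Y$, then $x\wedge y\in X\wedge Y$, $x\vee y\in X\vee Y$ and $x'\in X'$. Choose $K_n:S_n\to I_n$ such that $k(s)\in K_n(s_n)$ for each $s\in S$ with image $s_n\in S_n$, and such that $K_n$ maps the classes of $a$ and $b$ to $\{0\}$ and $\{1\}$.

Define an algebra on $A_n=S_n\times I_n$, with the same conventions as for $B$. The second component is $\{0\}$ for the operations of $\Delta$, and $u_{K_n(s)}(X,Y)$ for $W$. For $P_\rho$, with $G=K_n(l(\bar s))$ and $H=K_n(r(\bar s))$, it is
\[
\begin{cases}
u_G(X,Y)&\text{if }Y=Z,\\
u_H(X,Z)&\text{if }X=Y,\\
p_{GH}(X,Y,Z)&\text{otherwise.}
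\end{cases}
\]
The first two clauses both give $X$ when $X=Y=Z$. Since $u_{\{0\}}(X,Y)=X$ and $u_{\{1\}}(X,Y)=Y$, the algebra $A_n$ satisfies \eqref{eq:VR}.

Say that $(s,x)\in B$ \emph{belongs to} $(t,X)\in A_n$ if $t=s_n$ and $x\in X$. This relation is closed, and we claim that it is a subalgebra of $B\times A_n$. As lattice expressions preserve membership, only the first two clauses for $P_\rho$ need an argument. Let $x\in X$, $y\in Y$, $z\in Z$, and let $\lambda\in G$, $\kappa\in H$ be as in Step 2; then $\lambda\ge\kappa$ by \eqref{eq:mono}. If $Y=Z$, monotonicity and \eqref{eq:lat} give
\[
u_\lambda(x,y\wedge z)\le p_{\lambda\kappa}(x,y,z)\le u_\lambda(x,y\vee z),
\]
and both bounds lie in the interval $u_G(X,Y)$. If $X=Y$, the same argument applies with the bounds $u_\kappa(x\wedge y,z)$ and $u_\kappa(x\vee y,z)$, which lie in $u_H(X,Z)$. This proves the claim.

\emph{Step 4.} Let $C$ be the closed subalgebra of $B\times\prod_nA_n$ formed by the pairs $(\xi,(\xi_n)_n)$ such that $\xi$ belongs to every $\xi_n$. The sequence $(\xi_n)_n$ determines $\xi$, so the compact algebra $C$ embeds in $\prod_nA_n$ and is an object of $\Pro V(\cR)_f$. The projection $C\to B$ is a continuous surjective homomorphism. Its kernel is thus a closed congruence whose quotient $B$ contains $[0,1]$, and condition (v) of Theorem~\ref{thm:main} fails.
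\end{proof}

The second step is to design rewriting systems whose potentials behave like non-atomic measures. A \emph{tree} is a prefix-closed set $\cT\subseteq\{0,1\}^*$; we write $[\cT]$ for the closed set of infinite sequences all of whose prefixes are in $\cT$.

Suppose that $\cT$ is decided by a deterministic machine with two stacks. Started in state $q_0$ with the word $w$ on the first stack, the machine always halts, and it reaches the halting state $q_{\rm no}$ iff $w\notin\cT$. The signature of the system $\cR_\cT$ has a constant $\Lambda$, a unary symbol for each stack letter (including $0$ and $1$), and the following \emph{control symbols}: unary symbols $L,R$, a ternary symbol $E$, and a ternary symbol for each state. We write $wi$ for the term $i(w)$, so that words are closed terms and $\Lambda$ is the empty word. An instruction of the machine only reads and changes the state and the tops of the stacks, so it is a rule of the form $q(w,\cdot,\cdot)\rw q'(w,\cdot,\cdot)$, where the last two arguments hold the stacks and $w$ is left untouched.

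Put $a=L(\Lambda)$ and $b=R(\Lambda)$. With $w,s,t$ variables and $i,j\in\{0,1\}$, the rules are:
\begin{itemize}
\item[(R1)] $L(w)\rw L(w0)$, \quad $R(w0)\rw L(w1)$, \quad $R(w1)\rw R(w)$;
\item[(R2)] $L(w)\rw q_0(w,w,\Lambda)$, \quad the instructions of the machine, \quad $q_{\rm no}(w,s,t)\rw R(w)$;
\item[(R3)] $L(w)\rw E(w,w0,w)$, \quad $E(w,si,tj)\rw E(w,s,t)$, \quad $E(w,s,tj)\rw E(w,s,t)$,\\ $E(w,s,s)\rw R(w)$.
\end{itemize}
For a binary word $w$, let $C_w$ be the set of terms reachable from $L(w)$ by zero or more applications of (R2) and (R3). The $E$-terms in $C_w$ are exactly the $E(w,s,t)$ with $s,t$ prefixes of $w0$ and $|t|<|s|$. In particular, the last rule of (R3) never applies to them. Hence $C_w$ is finite, and $R(w)\in C_w$ iff $w\notin\cT$.

\begin{proposition}\label{prop:tree}
$\cR_\cT$ has a potential iff $[\cT]$ is uncountable.
\end{proposition}

\begin{proof}
Let $k$ be a potential, and put $\mu(w)=k(R(w))-k(L(w))$ for binary words $w$. Then $\mu(\Lambda)=1$. By (R1), $\mu(w)\le\mu(w0)+\mu(w1)$, and by (R2), $\mu(w)\le0$ for $w\notin\cT$.

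Moreover, for every $\varepsilon>0$ we have $\mu(w)\le\varepsilon$ for all long enough $w$. To see this, take a congruence of finite index $N$ on whose classes $k$ varies by at most $\varepsilon$. If $|w|\ge N$, then $w0$ has congruent prefixes $s,t$ with $|t|<|s|$, and (R3) gives
\[
k(L(w))\ge k(E(w,s,t))\ge k(E(w,s,s))-\varepsilon\ge k(R(w))-\varepsilon.
\]

Suppose that $[\cT]$ is countable. Choose a prefix $w_n$ of its $n$-th element ($n\ge0$) with $\mu(w_n)\le2^{-n-2}$. Every infinite sequence extends some $w_n$ or some word outside $\cT$. By compactness, there is a finite set $J$ of such words whose cylinders partition $\{0,1\}^\omega$. Repeated use of subadditivity gives $1=\mu(\Lambda)\le\sum_{w\in J}\mu(w)\le1/2$, a contradiction.

Conversely, let $[\cT]$ be uncountable. It contains a copy of the Cantor space, so it carries a non-atomic probability measure. Let $\nu(w)$ be the measure of the cylinder of $w$, and let $\ell(w)$ be the measure of the set of sequences lexicographically before that cylinder. A \emph{configuration with label $w$} is a closed term whose head is a control symbol and whose first argument is the binary word $w$. Define
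\[
k(c)=\begin{cases}
\ell(w)&\text{if $c$ is a configuration with label $w$ and }c\in C_w,\\
\ell(w)+\nu(w)&\text{if $c$ is a configuration with label $w$ and }c\notin C_w,\\
0&\text{if $c$ is not a configuration.}
\end{cases}
\]
Then $k(L(w))=\ell(w)$. Also $k(R(w))=\ell(w)+\nu(w)$, because $R(w)\in C_w$ implies $\nu(w)=0$. In particular, $k(a)=0$ and $k(b)=1$.

If $c\rw d$, then $c$ is a configuration iff $d$ is. The rules (R1) preserve the value of $k$, by additivity of the measure. The rules (R2) and (R3) preserve the label $w$ and do not lead out of $C_w$, so they cannot increase $k$.

It remains to check the last condition on potentials. Given $\varepsilon>0$, non-atomicity and compactness give an $N$ such that $\nu(w)\le\varepsilon$ for $|w|=N$. Let the \emph{type} of a closed term record whether it is a binary word, a configuration or neither, together with the first $N$ letters of the word or of the label (all of them, if there are fewer). Equality of types is a congruence of finite index. Next, let $Q$ be the finite set of subterms of members of $\bigcup_{|w|<N}C_w$. Identifying all the terms outside $Q$ gives a second congruence of finite index.

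Let $c\ne d$ be related by both congruences. If they are not configurations, then $k(c)=k(d)=0$. If their labels have a common prefix $w$ of length $N$, then both values lie in $[\ell(w),\ell(w)+\nu(w)]$. Otherwise they have the same label $w$, with $|w|<N$, and both lie outside $C_w\subseteq Q$; so $k(c)=k(d)$. In all cases $|k(c)-k(d)|\le\varepsilon$.
\end{proof}

\begin{theorem}\label{thm:complete}
The set of finite equational bases, in finite signatures, which define a variety $V$ with $\Pro V_f$ monadic over $\SET$ is $\Pi^1_1$-complete under computable many-one reductions.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, monadicity fails iff there is a drift. In the form given in Remark~\ref{rem:terms}, a drift is a sequence of reals subject to a condition which is arithmetical in the sequence and in the basis. So our set is $\Pi^1_1$.

For hardness we use Kleene's normal form theorem~\cite[Chapter 16]{Rog}: for every $\Pi^1_1$ set $X\subseteq\mathbb N$ there is a uniformly decidable sequence of non-empty prefix-closed sets $T_e\subseteq\mathbb N^*$ such that $e\in X$ iff $T_e$ has no infinite branch. Let $\cT_e$ be the set of prefixes of the words
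\[
0^{n_1}1\,i_1\;0^{n_2}1\,i_2\;\cdots\;0^{n_m}1\,i_m\;0^{n},\qquad (n_1,\dots,n_m)\in T_e,\quad i_1,\dots,i_m\in\{0,1\},\quad n\in\mathbb N.
\]
These trees are uniformly decidable. If $T_e$ has no infinite branch, every member of $[\cT_e]$ is eventually $0$, so $[\cT_e]$ is countable. If $T_e$ has an infinite branch, the free choice of the $i_j$ makes $[\cT_e]$ uncountable. By Propositions~\ref{prop:real} and~\ref{prop:tree}, $e\in X$ iff $\Pro V(\cR_{\cT_e})_f$ is monadic. The basis \eqref{eq:VR} of this variety is computable from $e$.
\end{proof}

\begin{corollary}
No arithmetical (or even hyperarithmetical) condition on finite bases is equivalent to monadicity. In particular, there are finitely based varieties $V$ and $V'$ such that $\Pro V_f$ is monadic although $V_f$ fails {\rm(A)}, and $\Pro V'_f$ is not monadic although $V'_f$ satisfies {\rm(B)}.
\end{corollary}

\begin{proof}
A $\Pi^1_1$-complete set is not hyperarithmetical. Conditions (A) and (B) are arithmetical in the basis, so both implications of Corollary~\ref{cor:HM} are strict.
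\end{proof}

\section{Conclusions}

The monadicity of profinite modal algebras belongs to a dichotomy which holds for all pseudovarieties. Either $x\rhdi y$, and the profinite algebras are monadic over $\SET$; or some profinite algebra has a non-symmetric closed compatible preorder, some quotient contains an arc, and no functor to $\SET$ is monadic. For locally finite varieties the dividing line is congruence $n$-permutability. For finitely based varieties it is as complex as well-foundedness of computable trees.

Our criterion concerns all closed congruences at once. It does not decide which individual congruences have a profinite quotient when monadicity fails. In particular, it leaves untouched the question of Almeida and Kl\'ima~\cite{AK} on fully invariant closed congruences of relatively free profinite semigroups.

\section{Appendix}

For completeness, we prove the two known statements of Section~\ref{sec:review}.

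\begin{proof}[Proof of Lemma~\ref{lem:gehrke}]
Each $\theta\vee\alpha$ is an open congruence. If $\theta=\bar\theta$, the map $A/\theta\to\prod_\alpha A/(\theta\vee\alpha)$ is an injective continuous homomorphism from a compact algebra, so $A/\theta$ is pro-$\PP$. Pro-$\PP$ algebras are totally disconnected. Finally, suppose that $A/\theta$ is totally disconnected and $(a,b)\notin\theta$. Some clopen union $C$ of $\theta$-classes contains $a$ and not $b$. Being clopen, $C$ is a union of $\alpha$-classes for some open congruence $\alpha$. So it is a union of $(\theta\vee\alpha)$-classes, and $(a,b)\notin\bar\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:beck}]
Clearly (i) implies (ii). Categories monadic over $\SET$ are Barr exact~\cite[Chapter 4]{Bor}, so (ii) implies (iii). A closed congruence $\theta$ on $A$ is an internal equivalence relation of $\Pro\PP$. Under (iii) it is the kernel of a morphism $A\to B$, so $A/\theta$ is isomorphic to a closed subalgebra of $B$. This gives (iv).

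Assume (iv). By Beck's theorem~\cite[Chapter 4]{Bor}, a right adjoint is monadic if it reflects isomorphisms, and every pair whose image has a split coequalizer has a coequalizer that the functor preserves. The functor $U$ reflects isomorphisms, because a continuous bijection between compact Hausdorff spaces is a homeomorphism. Let $f,g:B\to A$ be morphisms with a split coequalizer $q:A\to Q$ in $\SET$. Thus $qf=qg$, and there are maps $s:Q\to A$ and $t:A\to B$ with $qs=1$, $ft=1$ and $gt=sq$. The image $S$ of $(f,g)$ is a closed subalgebra of $A\times A$, is contained in $\ker q$, and contains all pairs $(a,sq(a))$. Therefore
\[
\ker q=\{(a,a')\mid (a,c)\in S\text{ and }(a',c)\in S\text{ for some }c\in A\}.
\]
This relation is compatible, and it is closed by compactness. By (iv), $A/\ker q$ is pro-$\PP$. It is the coequalizer of $f$ and $g$ in $\Pro\PP$, and $U$ preserves it.
\end{proof}

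\end{document}
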